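# A short proof of the Leray formula for the generalized Maslov cocycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clerc and Koufany constructed an invariant integer-valued primitive of the Maslov cocycle on the universal cover of the Shilov boundary of a tube-type domain. We give a short proof of their theorem, using the roots of the polynomial $\det(\zeta\tau-\sigma)$. It treats transverse and non-transverse points together and covers the exceptional domain. It assumes no property of the Maslov index: invariance, integrality and the cocycle identity are consequences.

## 1. The theorem

Let $J$ be a simple Euclidean Jordan algebra of rank $r$, with unit $e$, determinant $\det$, quadratic representation $P$ and symmetric cone $\Omega$. Put $V=J\otimes\mathbb C$. Let $D\subset V$ be the open unit ball of the spectral norm, and let $G$ be the identity component of its group of holomorphic automorphisms. The Shilov boundary of $D$ is
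$$S=\{\sigma\in V:\bar\sigma=\sigma^{-1}\}.$$
Two points $\sigma,\tau\in S$ are *transverse* if $\det(\sigma-\tau)\ne0$. Let $U$ be the stabilizer of $0$ in $G$.

**The Maslov index.** The generic norm $h(z,w)$ is the polynomial in $(z,\bar w)$ given, for invertible $w$, by
$$h(z,w)=\det(\bar w^{-1}-z)\,\det\bar w .$$
It has no zero on $D\times D$. Let $\arg h$ be its continuous argument there, with $\arg h(0,0)=0$. The Maslov index of Clerc–Ørsted [CØ] and Clerc [C] is
$$\iota(\sigma_1,\sigma_2,\sigma_3)=\frac2\pi\lim\big[\arg h(z_1,z_2)+\arg h(z_2,z_3)+\arg h(z_3,z_1)\big],\tag{1}$$
where $z_k=t_k\sigma_k$ and $t_k\uparrow1$. Clerc allows more general "radial" curves in place of these radii. Section 5 proves that they give the same limit, so even this fact is not imported.

**The coverings.** Set
$$\widetilde S=\{(\sigma,\theta)\in S\times\mathbb R:\det\sigma=e^{ir\theta}\}.$$
Let $\chi$ be the character of the structure group of $V$ defined by $\det(lz)=\chi(l)\det z$, and put $j(g,z)=\chi(g'(z))$. Let $\Gamma$ be the group of pairs $(g,\varphi)$, where $g\in G$ and $\varphi$ is a continuous argument of $j(g,\cdot)$ on $\overline D$. Its product is $(g,\varphi)(g_1,\varphi_1)=(gg_1,\varphi\circ g_1+\varphi_1)$. Put $T=(\mathrm{id},2\pi)$.

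**Theorem** (Clerc–Koufany [CK]).

* **(a)** $\widetilde S$ is the universal cover of $S$.
* **(b)** $\Gamma$ acts on $\widetilde S$ by $(g,\varphi)(\sigma,\theta)=(g\sigma,\theta+\varphi(\sigma)/r)$.
* **(c)** The Souriau index $m:\widetilde S\times\widetilde S\to\mathbb R$, defined by (3) below, is integer-valued, antisymmetric and $\Gamma$-invariant. It is locally constant on transverse pairs, and $m(\tilde\sigma,T\tilde\tau)=m(\tilde\sigma,\tilde\tau)+2$.
* **(d)** (Leray formula.) For all $\sigma_1,\sigma_2,\sigma_3\in S$, transverse or not, and all lifts to $\widetilde S$,
$$\iota(\sigma_1,\sigma_2,\sigma_3)=m(\tilde\sigma_1,\tilde\sigma_2)+m(\tilde\sigma_2,\tilde\sigma_3)+m(\tilde\sigma_3,\tilde\sigma_1).$$

### Previous proofs

For the Lagrangian Grassmannian, the result goes back to Arnold, Leray and Souriau [S] in the transverse case, and to de Gosson [G] in general. For arbitrary $J$, the simplest proof I know is that of [CK]. It has four steps.

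1. Prove (a) by realizing $\{\det=1\}\subset S$ as a compact symmetric space, computing its unit and coroot lattices, and applying the theorem that describes its fundamental group.
2. Define $m$ on transverse pairs by Souriau's logarithm, and prove its invariance there.
3. Check (d) on transverse triples, using the classification of their $G$-orbits in [CØ].
4. Extend $m$ by de Gosson's method, through an auxiliary transverse point. This uses the main results of [C]: the extended index $\iota$ exists and is an invariant, alternating, integer-valued cocycle.

The later accounts [K, St] follow the same two-stage construction of $m$. Merigon [M] constructs an index for paths in $JB^*$-triples and relates it to the index of [CK].

### What is new

The contribution is the proof. It defines $m$ on all pairs at once and rests on three observations.

* The function $m$ is continuous wherever the multiplicity of the root $1$ of $\det(\zeta\tau-\sigma)$ is constant. Since $G$ preserves this multiplicity, one connectedness argument gives invariance on all pairs.
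* Along radii, $h$ splits into linear factors determined by the same roots. This reduces (d) to a scalar limit.
* Every loop in $S$ can be pushed into a torus, one Cayley chart at a time. This gives (a).

The root lattices, the orbit classification, the extension step and the theorems of [C] are therefore not needed. The proof occupies Sections 3 and 4.

Several ingredients are borrowed. Formula (3) appears in coordinates in [CK, Prop. 6.5], where it is deduced from the extension in step 4. Deforming an integer along a path in $G$ is the argument of [CK, Prop. 5.4] for transverse pairs, and my proof of (b) is a variant of theirs. For Lagrangians, the function $\Psi$ below is, up to normalization, the eta invariant of a pair. Its continuity at fixed intersection dimension and its relation to the triple index are familiar in that setting [CLM, BK].

## 2. Standard facts

We use the following textbook material; see [FK, Chapters III, IV, VIII, X] and [L]. Let $K$ be the identity component of $\operatorname{Aut}(J)$.

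**(F1) Frames.** The points of $S$ are the sums $\sum\zeta_jc_j$ with $(c_1,\dots,c_r)$ a Jordan frame and $|\zeta_j|=1$. The group $K$ is transitive on Jordan frames. A frame gives a Peirce decomposition $V=\bigoplus_{i\le j}V_{ij}$, where $V_{ii}=\mathbb Cc_i$ and all $V_{ij}$ with $i<j$ have the same dimension $d$. For $a=\sum a_jc_j$, one has $\det a=\prod a_j$, and $P(a)$ acts on $V_{ij}$ by $a_ia_j$.

**(F2) The group $U$.** It lies in the structure group, preserves $h$, is transitive on $S$, and contains $P(v)$ for $v\in S$. The stabilizer of $e$ in $U$ lies in $\operatorname{Aut}(J)$. For invertible $a$, one has $\chi(P(a))=(\det a)^2$.

**(F3) The Cayley chart.** $S$ is a connected manifold with $T_eS=iJ$. The Cayley transform is a homeomorphism from $\{\sigma\in S:\det(e-\sigma)\ne0\}$ onto $J$.

**(F4) The Bergman operator.** Each $g\in G$ extends holomorphically near $\overline D$ and preserves $S$. Both $gz$ and $g'(z)$ are continuous on $G\times\overline D$, and $g'(z)$ lies in the structure group. The Bergman operator, given for invertible $w$ by $B(z,w)=P(\bar w^{-1}-z)P(\bar w)$, satisfies
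$$B(gz,gw)=g'(z)\,B(z,w)\,g'(w)^*\qquad(z,w\in\overline D).$$

## 3. The primitive

### Definition

For $\sigma,\tau\in S$, define $\zeta_1,\dots,\zeta_r$ by
$$\frac{\det(\zeta\tau-\sigma)}{\det\tau}=\prod_{j=1}^r(\zeta-\zeta_j).\tag{2}$$
If $\tau=ue$ with $u\in U$, the left side is $\det(\zeta e-u^{-1}\sigma)$. Hence $u^{-1}\sigma=\sum\zeta_jc_j$ in some frame, and $|\zeta_j|=1$. By (2), $\prod\zeta_j=\det\sigma/\det\tau$, and exchanging $\sigma$ and $\tau$ inverts the roots.

Let $\mu(\sigma,\tau)$ be the number of roots equal to $1$. This is the transversality index of [CK]. It vanishes exactly on transverse pairs.

Let $\psi$ be the sawtooth function on the unit circle:
$$\psi(e^{i\alpha})=\alpha-\pi\quad(0<\alpha<2\pi),\qquad\psi(1)=0 .$$
It is continuous away from $1$, and $\psi(\zeta^{-1})=-\psi(\zeta)$. For any $\tilde\sigma=(\sigma,\theta)$ and $\tilde\tau=(\tau,\phi)$ in $\widetilde S$, put
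$$\Psi(\sigma,\tau)=\sum_{j=1}^r\psi(\zeta_j),\qquad m(\tilde\sigma,\tilde\tau)=\frac1\pi\big[\Psi(\sigma,\tau)-r(\theta-\phi)\big].\tag{3}$$

**Lemma.** *The function $\mu$ is $G$-invariant, and the restriction of $\Psi$ to each level set of $\mu$ is continuous.*

*Proof.* By (F4), the rank of $B(\sigma,\tau)$ is $G$-invariant. In particular it equals the rank of
$$B(u^{-1}\sigma,e)=P\Big(\sum(1-\zeta_j)c_j\Big).$$
By (F1) this rank is $k+dk(k-1)/2$, where $k=r-\mu(\sigma,\tau)$. It is strictly increasing in $k$, so it determines $\mu$.

Now let a sequence of pairs converge to $(\sigma,\tau)$ within a level set of $\mu$. By continuity of the roots of a monic polynomial, we can label the roots so that $\zeta_j^{(N)}\to\zeta_j$. For large $N$, the condition $\zeta_j\ne1$ implies $\zeta_j^{(N)}\ne1$. Since the number of roots equal to $1$ is constant, $\zeta_j=1$ then implies $\zeta_j^{(N)}=1$. In both cases $\psi(\zeta_j^{(N)})\to\psi(\zeta_j)$. ∎

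### Proof of (b)

Write $\sigma=ue$ and $g\sigma=u_1e$ with $u,u_1\in U$. The map $u_1^{-1}gu$ fixes $e$ and preserves $S$. So its complex-linear differential $l=u_1^{-1}g'(\sigma)u$ preserves $iJ$, and hence $J$. Therefore
$$\frac{j(g,\sigma)\det\sigma}{\det g\sigma}=\chi(l)=\det(le)$$
is real and nonzero. The left side is continuous on the connected space $G\times S$ and equals $1$ at $g=\mathrm{id}$, so it is positive.

Thus $\det g\sigma=e^{i\varphi(\sigma)}\det\sigma$, and the formula in (b) maps $\widetilde S$ to itself. It defines an action by the product rule of $\Gamma$. ∎

### Proof of (c)

Antisymmetry and the rule for $T$ are immediate from (3).

Write $\zeta_j=e^{i\alpha_j}$ with $0<\alpha_j\le2\pi$. Then $\Psi=\sum\alpha_j-\pi(r+\mu)$. Since $\prod\zeta_j=e^{ir(\theta-\phi)}$, we obtain
$$m=2n-r-\mu,\qquad n:=\frac1{2\pi}\Big[\sum_j\alpha_j-r(\theta-\phi)\Big]\in\mathbb Z.\tag{4}$$
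So $m$ is integer-valued. By the Lemma, it is locally constant on each level set of $\mu$, and in particular on transverse pairs.

Let $\gamma=(g,\varphi)\in\Gamma$, and choose a path $g_t$ in $G$ from $\mathrm{id}$ to $g$. On the convex set $[0,1]\times\overline D$, take the continuous argument $\varphi_t(z)$ of $j(g_t,z)$ with $\varphi_1=\varphi$. Put $\gamma_t=(g_t,\varphi_t)$.

By the Lemma, the path $(\gamma_t\tilde\sigma,\gamma_t\tilde\tau)$ stays in one level set of $\mu$, so $m$ is constant along it. Finally, $\gamma_0$ is a power of $T$, which changes neither $\Psi$ nor $\theta-\phi$. Hence $m(\gamma\tilde\sigma,\gamma\tilde\tau)=m(\tilde\sigma,\tilde\tau)$. ∎

### Proof of (d)

For $0\le s,t<1$, the definition of $h$ and (2) give
$$h(s\sigma,t\tau)=\frac{\det(\tau-st\sigma)}{\det\tau}=\prod_j(1-st\zeta_j).$$
Each factor has positive real part, so $\arg h(s\sigma,t\tau)$ is the sum of their principal arguments.

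As $x\uparrow1$, we have $\operatorname{Arg}(1-x\zeta)\to\frac12\psi(\zeta)$. This is trivial for $\zeta=1$, and otherwise follows from $1-e^{i\alpha}=2\sin(\alpha/2)\,e^{i(\alpha-\pi)/2}$. Hence
$$\lim_{s,t\uparrow1}\arg h(s\sigma,t\tau)=\tfrac12\Psi(\sigma,\tau).\tag{5}$$
So the limit (1) exists, and
$$\iota(\sigma_1,\sigma_2,\sigma_3)=\frac1\pi\big[\Psi(\sigma_1,\sigma_2)+\Psi(\sigma_2,\sigma_3)+\Psi(\sigma_3,\sigma_1)\big].\tag{6}$$
This is the cyclic sum of $m$, because the terms $r(\theta-\phi)$ cancel. ∎

## 4. The universal cover: proof of (a)

Fix a Jordan frame, and let $A=\{\sum\zeta_jc_j:|\zeta_j|=1\}$ be its torus. For $|\lambda|=1$, put
$$W_\lambda=\{\sigma\in S:\det(\lambda e-\sigma)\ne0\}=\lambda W_1 .$$
These open sets cover $S$ and are $K$-invariant. Each is simply connected by (F3). Each intersection $W_\lambda\cap A$ is a product of arcs, so it is path-connected.

Cut a loop based at $e$ into finitely many arcs, each contained in some $W_\lambda$. At each cut point $\sigma$, use (F1) to choose a path $k_s$ in $K$ with $k_0=\mathrm{id}$ and $k_1\sigma\in A$. Insert into the loop the path $k_s\sigma$ followed by its reverse. This detour stays in every $W_\lambda$ that contains $\sigma$.

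The loop is now a product of paths, each lying in some $W_\lambda$ and having its endpoints in $A$. Each is homotopic, with fixed endpoints, to a path in $W_\lambda\cap A$. Thus $\pi_1(S,e)$ is generated by the coordinate loops of $A$:
$$\ell_j(t)=e+(e^{it}-1)c_j,\qquad0\le t\le2\pi .$$

These loops are all homotopic in $S$, because the connected group $K$ fixes $e$ and can move $c_1$ to any $c_j$. So $\ell_1$ generates $\pi_1(S,e)$. Since $\det\ell_1(t)=e^{it}$, the map $\det:S\to S^1$ induces an isomorphism of fundamental groups.

By definition, $\widetilde S$ is the pullback under $\det$ of the universal cover $\theta\mapsto e^{ir\theta}$ of $S^1$. It is therefore the universal cover of $S$. ∎

The theorem is proved.

## 5. Agreement with the other definitions

Sections 3 and 4 do not depend on this section. Here we check that $\iota$ and $m$ are exactly the functions of [C] and [CK].

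### General radial curves

A curve $z(s)$, lying in $D$ for small $s>0$, is *radial* at $\sigma=ue$ if
$$z(s)=\sigma-s\,u\omega+o(s)\quad\text{for some }\omega\in\Omega .$$
By (F2), this condition does not depend on the choice of $u\in U$. Clerc calls such curves $\Gamma$-radial and takes the limit (1) along them.

**Proposition.** *If $z$ and $w$ are radial at $\sigma$ and $\tau$, then $\arg h(z(s),w(t))\to\frac12\Psi(\sigma,\tau)$ as $s,t\downarrow0$.*

As in [CK, Lemma 4.6], we find the leading term of a determinant. A diagonal rescaling replaces the Frobenius transformations used there.

*Proof.* By $U$-invariance, assume $\tau=e$ and $\sigma=\sum\zeta_jc_j$. Put $c=\sum_{\zeta_j=1}c_j$ and $v=\sum\sqrt{\zeta_j}\,c_j$, with $\sqrt1=1$. Then $P(v)e=\sigma$ and $P(c)P(v)=P(c)$. With $\varepsilon=s+t$, there are $\omega,\omega'\in\Omega$ such that
$$y:=\overline{w(t)}^{\,-1}-z(s)=e-\sigma+sP(v)\omega+t\omega'+o(\varepsilon).$$

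The operator $R=P(\varepsilon^{-1/2}c+e-c)$ multiplies $\det$ by $\varepsilon^{-\mu}$. It acts by $\varepsilon^{-1}$, $\varepsilon^{-1/2}$ and $1$ on the Peirce spaces $V(c,1)$, $V(c,\frac12)$ and $V(c,0)$. Since $e-\sigma\in V(c,0)$ and $P(c)$ is the projection onto $V(c,1)$,
$$Ry=e-\sigma+P(c)x+o(1),\qquad x=\frac{s\omega+t\omega'}{s+t}.$$

Diagonalize $P(c)x=\sum_{k=1}^\mu\lambda_kf_k$ in a frame of $J(c,1)$. The point $x$ stays in a compact subset of $\Omega$, so the numbers $\lambda_k=\operatorname{tr}(xf_k)$ stay in a compact subset of $(0,\infty)$. The $f_k$, together with the $c_j$ for which $\zeta_j\ne1$, form a frame of $J$. Since $\det\overline{w(t)}\to1$,
$$h(z(s),w(t))=\varepsilon^\mu\prod_k\lambda_k\prod_{\zeta_j\ne1}(1-\zeta_j)\cdot(1+o(1)).$$
Thus $\arg h-\frac12\Psi$ is within $o(1)$ of $2\pi\mathbb Z$.

To identify the multiple of $2\pi$, interpolate linearly between $(z(s),w(t))$ and $((1-s)\sigma,(1-t)e)$. The interpolating points lie in $D\times D$ by convexity. The estimate is uniform in the interpolation parameter, since the remainders are uniform and $x$ stays in the convex hull of $e,\omega,\omega'$. By continuity, for small $s,t$ the multiple of $2\pi$ is the same at both ends. For the radii it is $0$, by (5). ∎

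Together with (c) and (d), this also proves the results of [C] that [CK] takes as input. The radial limit exists for every triple and does not depend on the curves. It is integer-valued, alternating and $G$-invariant. It satisfies the cocycle identity because its lift to $\widetilde S$ is a coboundary.

### Normalization

On the torus $A$, formula (6) is a sum of $r$ terms, one for each coordinate circle. Three distinct points in counterclockwise order cut a circle into arcs of lengths $\beta_1,\beta_2,\beta_3$, and contribute $\frac1\pi\sum(\pi-\beta_k)=1$. By antisymmetry, the contribution is $-1$ in the opposite order and $0$ if two points coincide. In particular,
$$\iota\Big(e,\,-e,\,-i\sum_{j\le k}c_j+i\sum_{j>k}c_j\Big)=2k-r,$$
as in [CØ] and [CK].

### The Souriau index

For a transverse pair, [CK] writes $\tau=u(-e)$ and defines $m$ by (3), with $\frac1i\operatorname{tr}\log(u^{-1}\sigma)$ in place of $\Psi$. With this choice of $u$, the eigenvalues of $u^{-1}\sigma$ are the $-\zeta_j$, and $\operatorname{Arg}(-\zeta_j)=\psi(\zeta_j)$. So the two definitions agree on transverse pairs.

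For other pairs, [CK] defines $m$ by solving the Leray formula with a third point transverse to both. By (d), this gives (3) again.

## 6. The Arnold–Leray–Maslov variant

The second primitive of [CK] is the integer $n=\frac12(m+\mu+r)$ from (4). Write $n_{ab}=n(\tilde\sigma_a,\tilde\sigma_b)$, and similarly $\mu_{ab}$. Then (d) becomes
$$n_{12}-n_{13}+n_{23}=\tfrac12\big(\iota+\mu_{12}-\mu_{13}+\mu_{23}+r\big).$$
The right side is, by definition, the inertia index. It is therefore an integer-valued cocycle with the $\Gamma$-invariant primitive $n$. This is [CK, Thm. 8.7].

Formula (3) also computes Arnold's intersection numbers. Fix $\tilde\sigma$, and let $\Sigma=\{\tau:\mu(\sigma,\tau)>0\}$. Near a point where $\mu=1$, the root near $1$ is simple. It therefore equals $e^{-i\beta(\tau)}$ for a smooth real function $\beta$ with $\beta(e^{is}\tau)=\beta(\tau)+s$. Locally, $\Sigma$ is the hypersurface $\beta=0$, co-oriented by the causal vector $i\tau$.

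By (3), $m(\tilde\sigma,\cdot)$ increases by $2$ at a positive crossing. Consider a path with endpoints off $\Sigma$ that meets $\Sigma$ only at such points, transversally. Its intersection number is half the increment of $m(\tilde\sigma,\cdot)$ along a lift.

For the Arnold index, the lift runs from $(e^{is}\sigma,\theta+s)$ to $(e^{-is}\tau,\phi-s)$, with $s>0$ small. By (3), the values of $m(\tilde\sigma,\cdot)$ at these endpoints are $r$ and $m(\tilde\sigma,\tilde\tau)-\mu(\sigma,\tau)$. The intersection number is thus $\frac12(m-\mu-r)$, the formula of [CK, Cor. 8.4].
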